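# Factorial supercharacters and Capelli identities for all representations of GL(m|n)

Claude

*Autonomous unpublished manuscript*

**Abstract.** A factorial analogue of the supercharacter is defined for every finite-dimensional representation of $GL(m|n)$. For covariant representations it is Molev's factorial supersymmetric Schur function. A characterization theorem and a factorial Sergeev–Pragacz formula are proved for all irreducible representations. The super Capelli identities are extended to all representations over an arbitrary field, with an explicit formula for the eigenvalues. This gives a basis of the $GL(m|n)$-invariants in the enveloping algebra in every characteristic.

## 0. Introduction

Let $G=GL(m|n)$, and let $x=(x_1,\dots,x_m)$ and $y=(y_1,\dots,y_n)$ be the coordinates on its diagonal torus $T$. The supercharacter of a finite-dimensional $G$-module $M$ is the Laurent polynomial
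$$
\operatorname{sch}M=\sum_{\mu\in\mathbb Z^m,\ \nu\in\mathbb Z^n}c_{\mu\nu}\,x^{\mu}y^{-\nu},\tag{0.1}
$$
where $c_{\mu\nu}$ is the superdimension of the subspace of weight $(\mu,-\nu)$. We write $\Delta(x)=\prod_{i<j}(x_i-x_j)$ and
$$
R(x/y)=\prod_{i,j}(x_i-y_j),\qquad J(x/y)=\frac{\Delta(x)\Delta(y)}{R(x/y)} .
$$
The irreducible summands of the tensor powers of $V=\mathbb C^{m|n}$ are the covariant modules $V_\lambda$, labelled by the partitions $\lambda$ in the $(m,n)$-hook. Their supercharacters are the supersymmetric Schur functions $s_\lambda(x/{-y})$; see [2].

Molev [11] defined factorial versions of these functions and proved a Sergeev–Pragacz formula for them. He used them to carry the results of Okounkov [16] and Nazarov [15] over to $\mathfrak{gl}(m|n)$. The center of the enveloping algebra has a basis $\mathbb S_\lambda$ whose Harish-Chandra images are the factorial functions, and
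$$
\pi(\mathbb S_\lambda)=\Delta_\lambda\tag{0.2}
$$
[11, Theorems 5.1, 7.5 and 8.1]. Here $\pi$ is the action on polynomials in the entries of a supermatrix $Z$, and $D'$ is the corresponding matrix of derivatives. The operator $\Delta_\lambda$ is the normally ordered value of the supercharacter of $V_\lambda$ at $ZD'$.

The factorial functions have since been given further parameters and determinantal formulae [7, 13, 18]. Capelli identities and eigenvalues have been found for other superspaces [8, 19] and, recently, for the quantum superalgebra [9]. These results are all indexed by partitions and hold in characteristic zero.

For $n=0$ the restriction to partitions is harmless, since a power of the determinant makes any irreducible module polynomial. For $mn>0$ it is a real restriction. No module $V^*\otimes\operatorname{Ber}^k$ is polynomial, and the direct counterpart $\operatorname{Ber}Z\,\operatorname{Ber}D'$ of the classical Capelli operator is not among the $\Delta_\lambda$. Moreover, in positive characteristic the $\mathbb S_\lambda$ no longer span the invariants. In this paper both restrictions are removed.

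We first define a *factorial supercharacter* $s_M(x/y\,|a)$ for every complex $G$-module $M$, by a branching rule which extends the tableau formula of [11]. We then prove that it is a supersymmetric rational function, characterize it by vanishing conditions, and obtain a closed formula of Sergeev–Pragacz type for every irreducible module (Theorems 3.1 and 4.1, Corollary 4.4).

Our main results are Theorems 6.2 and 7.1. They hold over an arbitrary field and for every finite-dimensional $G$-module $M$. There is a ratio $\mathbb S_M$ of two $G$-invariant elements of the enveloping algebra such that, for a square matrix $Z$,
$$
\pi(\mathbb S_M)=\operatorname{str}\rho_M(Z)\rho_M(D'),\tag{0.3}
$$
where $\rho_M$ is the representation in $M$. There is also a version for rectangular $Z$, which contains (0.2). In the notation (0.1), the Harish-Chandra image of $\mathbb S_M$ is
$$
s^*_M(l/l')=\sum_{\mu,\nu}c_{\mu\nu}\,\frac{J(l-\mu\,/\,l'-\nu)}{J(l/l')}\cdot\frac{\prod_i l_i^{\downarrow\mu_i}}{\prod_j (l'_j)^{\downarrow\nu_j}} .\tag{0.4}
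$$
Here $l,l'$ are the shifted coordinates (1.1) of a highest weight, and for $k\geq0$
$$
z^{\downarrow k}=z(z-1)\cdots(z-k+1),\qquad z^{\downarrow-k}=\frac1{(z+1)\cdots(z+k)} .
$$
Over $\mathbb C$ the function (0.4) is the factorial supercharacter for $a_k=k-1$. In every characteristic, the $\mathbb S_L$ with $L$ irreducible and polynomial form a basis of the $G$-invariants in the enveloping algebra. We work with the ordinary enveloping algebra and do not treat the algebra of divided powers.

Finally, we write $\pi(\mathbb S_M)$ as the supertrace of an explicit product (Theorem 7.2). We also determine the action of the operators (0.3) on functions on $G$, including the atypical blocks (Theorem 8.1).

Several ideas are taken from earlier work. The alternants of Section 2 are modelled on the determinants of Moens and Van der Jeugt [10] and on the Euler characters of [20]. The map $\Phi_a$ was suggested by Brundan's Fock space [4]. Lemma 5.3 is a twisted form of Berezin's formula for radial parts [3], and the map in Lemma 5.2 inverts the special symmetrization [17]. For $M=\operatorname{Ber}$, formal and integral counterparts of (0.3) are Nazarov's quantum Berezinian [14] and the gamma function of Alldridge and Shaikh [1].

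## 1. Definition of the factorial supercharacters

In Sections 1–4 the ground field is $\mathbb C$ and $a=(a_k)$, $k\in\mathbb Z$, is an arbitrary sequence. Define rational functions $\varphi_k(z)$, $k\in\mathbb Z$, by
$$
\varphi_0(z)=1,\qquad \varphi_{k+1}(z)=\varphi_k(z)(z-a_{k+1}).
$$
For $a=0$ they are the powers $z^k$, and for $a_k=k-1$ they are the $z^{\downarrow k}$.

We normalize irreducible modules so that a vector of weight $(u,v)\in\mathbb Z^m\times\mathbb Z^n$ has parity $|v|=v_1+\dots+v_n$. For a highest weight $(u,v)$, taken with respect to the upper triangular matrices, put
$$
l_i=u_i+m-n-i,\qquad l'_j=j-n-1-v_j .\tag{1.1}
$$
Let $\varepsilon_k$ be the indicator function of $k\in\mathbb Z$. The *core* of the irreducible module $L$ with this highest weight is
$$
\omega_L=\sum_i\varepsilon_{l_i}-\sum_j\varepsilon_{l'_j}.
$$
For a finitely supported function $\omega:\mathbb Z\to\mathbb Z$ set
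$$
\varphi_\omega=\prod_k\varphi_k^{\,\omega(k)},\qquad \varphi^+_\omega=\prod_k\varphi_{k+1}^{\,\omega(k)} .
$$

**Definition 1.1.** Let $L$ be irreducible. For $m=0$ put
$$
s_L(x/y\,|a)=(-1)^{|v|}\,\frac{\det\bigl[\varphi_{l'_j+1}(y_i)^{-1}\bigr]}{\Delta(y)} .\tag{1.2}
$$
For $m\geq1$ put $x'=(x_1,\dots,x_{m-1})$ and
$$
s_L(x/y\,|a)=\sum_N\,[L:N]\,\frac{\varphi_{\omega_L}(x_m)}{\varphi^+_{\omega_N}(x_m)}\,s_N(x'/y\,|a).\tag{1.3}
$$
Here $[L:N]$ is the multiplicity of the irreducible $GL(m-1|n)$-module $N$ in a composition series of the restriction of $L$. For a general $M$ we add the functions of its composition factors, with a minus sign for each factor of the opposite parity. We call $s_M(x/y\,|a)$ the *factorial supercharacter* of $M$.

**Proposition 1.2.** *The function $s_{V_\lambda}(x/y\,|a)$ is the factorial supersymmetric Schur function $s_\lambda(x/{-y}\,|b)$ of [11], where $b_k=a_{k-n}$.*

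**Proof.** For $m=0$ we have $v=\lambda'$, and
$$
\varphi_{-k}(y)^{-1}=(-1)^k\prod_{i=1}^k(-y+b_{n-i+1}),\qquad k\geq 0 .
$$
So (1.2) is the determinantal formula for $s_{\lambda'}(-y\,|b^*)$, where $b^*_i=-b_{n-i+1}$. This agrees with [11, (1.4)].

Let $m\geq1$ and $d=m-n$. The highest weight of $V_\lambda$ is given by $u_i=\lambda_i$ and $v_j=\max(\lambda'_j-m,0)$. Hence adding a cell of content $c$ to $\lambda$ adds $\varepsilon_{d+c}-\varepsilon_{d+c-1}$ to the core.

The restriction of $V_\lambda$ is the sum of the $V_\mu$ such that $\mu$ lies in the $(m-1,n)$-hook and $\lambda/\mu$ is a horizontal strip [2]. The ratio in (1.3) is $1$ when $L$ and $N$ are trivial. Therefore, for $L=V_\lambda$ and $N=V_\mu$ it equals
$$
\prod_{\alpha\in\lambda/\mu}(x_m-a_{d+c(\alpha)})=\prod_{\alpha\in\lambda/\mu}(x_m-b_{m+c(\alpha)}).
$$
Removing the entries $m$ from the tableaux in [11, (1.5)] gives the same recurrence. $\square$

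**Example.** For $m=n=1$,
$$
s_{V^*}(x/y\,|a)=\frac1{x-a_0}\Bigl(1-\frac{x-a_1}{y-a_1}\Bigr)=\frac{y-x}{(x-a_0)(y-a_1)} .
$$

## 2. Supersymmetric rational functions

Let $\mathcal L_a$ be the space of rational functions which become polynomials after multiplication by $\prod_i\varphi_{-k}(x_i)^{-1}\prod_j\varphi_k(y_j)$ for some $k\geq0$. It has the basis
$$
\prod_i\varphi_{\alpha_i}(x_i)\prod_j\varphi_{\beta_j+1}(y_j)^{-1},\qquad \alpha_i,\beta_j\in\mathbb Z .
$$
Put $W=S_m\times S_n$ and $\operatorname{Alt}=\sum_{w\in W}\operatorname{sgn}(w)\,w$.

Denote by $\Lambda_a$ the space of $W$-invariant $f\in\mathcal L_a$ for which the substitution $x_m=y_n=z$ gives a function independent of $z$. This *cancellation* maps $\Lambda_a$ to the corresponding space for $(m-1,n-1)$. The space $\Lambda_0$ consists of the supersymmetric Laurent polynomials, and the irreducible supercharacters form a basis of it [22].

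Let $S$ be a set of pairs $(i,j)$ in which no $i$ and no $j$ is repeated. By a *fraction* we mean a product
$$
F^{(a)}=\prod_{(i,j)\in S}\frac{\varphi_{\kappa_{ij}}(x_i)}{\varphi_{\kappa_{ij}}(y_j)\,(x_i-y_j)}\ \prod_i\varphi_{\alpha_i}(x_i)\prod_j\varphi_{\beta_j+1}(y_j)^{-1},\tag{2.1}
$$
where $\kappa_{ij},\alpha_i,\beta_j\in\mathbb Z$ and the last two products run over the indices not matched by $S$. Its *core* is $\sum\varepsilon_{\alpha_i}-\sum\varepsilon_{\beta_j}$. It is *reduced* if all $\kappa_{ij}$ are zero. Let $\mathcal F_a$ be the span of all fractions.

**Lemma 2.1.** *The reduced fractions form a basis of $\mathcal F_a$. There is a $W$-equivariant linear isomorphism $\Phi_a:\mathcal F_0\to\mathcal F_a$ which takes every fraction $F^{(0)}$ to $F^{(a)}$.*

**Proof.** Given a linear relation between reduced fractions, choose a maximal $S$ occurring in it and take the residues along $x_i=y_j$ for $(i,j)\in S$. Only the terms with this $S$ survive, and their remaining factors are linearly independent. So the relation is trivial.

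The identity
$$
\frac{\varphi_{k+1}(x)}{\varphi_{k+1}(y)(x-y)}-\frac{\varphi_k(x)}{\varphi_k(y)(x-y)}=\frac{\varphi_k(x)}{\varphi_{k+1}(y)}\tag{2.2}
$$
expresses any fraction through reduced ones, with coefficients independent of $a$. This proves the remaining claims. $\square$

Let $0\leq r\leq\min(m,n)$. For strictly decreasing integer sequences $\alpha$ and $\beta$ of lengths $m-r$ and $n-r$ set
$$
A_{\alpha\beta}=\frac1{r!}\operatorname{Alt}\Bigl\{\prod_{i=1}^{m-r}\varphi_{\alpha_i}(x_i)\prod_{j=1}^{n-r}\varphi_{\beta_j+1}(y_j)^{-1}\prod_{s=1}^{r}\frac1{x_{m-r+s}-y_{n-r+s}}\Bigr\}.
$$
This is a sum of distinct reduced fractions with coefficients $\pm1$. The classical Cauchy–Vandermonde identity says that
$$
J=\pm A_{\alpha\beta},\tag{2.3}
$$
where $\alpha=(m-n-1,\dots,0)$, $\beta=\emptyset$ if $m\geq n$, and $\alpha=\emptyset$, $\beta=(-1,\dots,m-n)$ if $m<n$. It holds for every $a$, because the one-variable factors are monic polynomials of degrees $0,\dots,|m-n|-1$.

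**Proposition 2.2.** *The functions $A_{\alpha\beta}/J$ form a basis of $\Lambda_a$. Hence*
$$
f\mapsto f^a=\Phi_a(Jf)/J
$$
*is a linear isomorphism $\Lambda_0\to\Lambda_a$.*

**Proof.** The function $RA_{\alpha\beta}$ is an alternating element of $\mathcal L_a$, so $A_{\alpha\beta}/J$ is a symmetric element of $\mathcal L_a$.

The residue of $J$ along $x_m=y_n$ is $(-1)^{n-1}$ times the function $J$ for $(m-1,n-1)$. The residue of $A_{\alpha\beta}$ is zero if $r=0$, and is the function $A_{\alpha\beta}$ for $(m-1,n-1)$ if $r\geq1$. So $A_{\alpha\beta}/J\in\Lambda_a$, and cancellation takes it to $0$ or to $\pm A_{\alpha\beta}/J$, respectively.

Linear independence follows from Lemma 2.1. To prove spanning, use induction on $\min(m,n)$. Given $f\in\Lambda_a$, subtract a combination of the functions with $r\geq1$ so that the result vanishes at $x_m=y_n$. By symmetry it is then divisible by $R$; for $mn=0$ this holds from the start. Its product with $J$ is an alternating element of $\mathcal L_a$, and so is a combination of the $A_{\alpha\beta}$ with $r=0$. $\square$

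## 3. Characterization theorem

In this section the $a_k$ are pairwise distinct. The degree of a rational function is the degree of its numerator minus that of its denominator. The highest component of $A_{\alpha\beta}/J$ is its value at $a=0$, which has degree
$$
d(\alpha,\beta)=|\alpha|-|\beta|-\tfrac12(m-n)(m-n-1).
$$

Let $\gamma,\delta$ be strictly decreasing integer sequences of lengths $m-s$ and $n-s$. For $g\in\Lambda_a$ define the *regularized value* $\langle g\rangle_{\gamma\delta}$ in three steps.

(a) Cancel $s$ pairs of variables in $g$ and multiply by the function $J$ of the remaining variables.

(b) One variable at a time, take the residues at $x_i=a_{\gamma_i+1}$ for $\gamma_i<0$ and at $y_j=a_{\delta_j+1}$ for $\delta_j\geq0$.

(c) Substitute $x_i=a_{\gamma_i+1}$ and $y_j=a_{\delta_j+1}$ for the other variables.

**Theorem 3.1.** *Let $f\in\Lambda_0$ be homogeneous of degree $d$. Then $f^a$ is the only $g\in\Lambda_a$ such that $\deg(g-f)<d$ and $\langle g\rangle_{\gamma\delta}=0$ whenever $d(\gamma,\delta)<d$.*

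**Proof.** Consider $\langle A_{\alpha\beta}/J\rangle_{\gamma\delta}$. Step (a) gives zero if $s>r$, and $\pm A_{\alpha\beta}$ in fewer variables otherwise. Steps (b) and (c) act on a reduced fraction factor by factor:

- $\varphi_k(x_i)$ gives a nonzero number exactly when $k\leq\gamma_i$;
- $\varphi_{k+1}(y_j)^{-1}$ does so exactly when $k\geq\delta_j$;
- $1/(x_i-y_j)$ does so exactly when $\gamma_i\geq0>\delta_j$.

Hence a term can survive only if $|\gamma|-|\delta|\geq|\alpha|-|\beta|$. In the case of equality we must have $(\gamma,\delta)=(\alpha,\beta)$, and then exactly one term survives.

It follows that $f^a$ has the stated properties. The difference of two functions with these properties is a finite combination of the $A_{\alpha\beta}/J$ with $d(\alpha,\beta)<d$. If it is nonzero, choose a pair $(\alpha,\beta)$ occurring in it with $d(\alpha,\beta)$ minimal. The regularized value at this pair is nonzero, a contradiction. $\square$

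For a polynomial $g$ all the residues vanish, and the remaining conditions are those of [11, Theorem 4.5′].

## 4. Factorial Sergeev–Pragacz formula

**Theorem 4.1.** *For every finite-dimensional $G$-module $M$,*
$$
s_M(x/y\,|a)=(\operatorname{sch}M)^a .
$$
*Thus any expression of $J\operatorname{sch}M$ through fractions $F^{(0)}$ becomes an expression of $J\,s_M(x/y\,|a)$ when each $F^{(0)}$ is replaced by $F^{(a)}$.*

The proof rests on a branching property of $\Phi_a$. For $m\geq1$ put
$$
B_zF=F\big|_{x_m=z}\cdot\frac{\prod_j(z-y_j)}{\prod_{i<m}(x_i-z)} .
$$
Then $B_z(Jf)=J(x'/y)\,f|_{x_m=z}$.

**Lemma 4.2.** *Let $F\in\mathcal F_0$ be a combination of reduced fractions of core $\omega$. Suppose that $B_1F=\sum_\eta F_\eta$, where $F_\eta$ is a combination of reduced fractions of core $\eta$ in $x',y$, taken at $a=0$. Then*
$$
B_z\Phi_aF=\sum_\eta\frac{\varphi_\omega(z)}{\varphi^+_\eta(z)}\,\Phi_aF_\eta .
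$$

**Proof.** Enlarge the set of reduced fractions in $x',y$ at $a=0$ by allowing an unmatched $x_i$ to carry the factor $1/(x_i-1)$ instead of a power of $x_i$. These products are still linearly independent, by the proof of Lemma 2.1. Define a linear map $\Psi$ on their span by the following replacements of factors:
$$
x_i^k\mapsto\frac{\varphi_k(x_i)}{\varphi_{k+1}(z)},\qquad
\frac1{x_i-1}\mapsto\frac1{x_i-z},\qquad
y_j^{-k}\mapsto\frac{\varphi_k(z)}{\varphi_k(y_j)},\qquad
\frac1{x_i-y_j}\mapsto\frac1{x_i-y_j}.
$$
Then $\Psi F_\eta=\Phi_aF_\eta/\varphi_\eta^+(z)$. It therefore suffices to show, for a single reduced fraction $F$ of core $\omega$, that $B_1F$ lies in the domain of $\Psi$ and
$$
\Psi B_1F=B_z\Phi_aF/\varphi_\omega(z).\tag{4.1}
$$
Both sides are products over the unmatched variables and the matched pairs of $F$. We compare the factors.

For an unmatched $x_i$ with $i<m$ we need
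$$
\Psi\,\frac{x_i^k}{x_i-1}=\frac{\varphi_k(x_i)}{\varphi_k(z)(x_i-z)} .
$$
This is true for $k=0$. By (2.2), both sides increase by $\varphi_k(x_i)/\varphi_{k+1}(z)$ when $k$ is replaced by $k+1$. So it is true for all $k\in\mathbb Z$.

For an unmatched $y_j$ we have, as required,
$$
\Psi\bigl((1-y_j)y_j^{-k-1}\bigr)=\frac{\varphi_{k+1}(z)}{\varphi_{k+1}(y_j)}-\frac{\varphi_k(z)}{\varphi_k(y_j)}=\frac{\varphi_k(z)(z-y_j)}{\varphi_{k+1}(y_j)} .
$$

For a matched pair $(i,j)$ with $i<m$, use
$$
\frac{z-y_j}{(x_i-z)(x_i-y_j)}=\frac1{x_i-z}-\frac1{x_i-y_j}
$$
together with its case $z=1$.

The factor coming from $x_m$, whether it is matched or not, equals $1$ on both sides. This proves (4.1). $\square$

**Proof of Theorem 4.1.** We may assume that $M=L$ is irreducible. We first show that $J\operatorname{sch}L$ involves only reduced fractions of core $\omega_L$. Put
$$
\theta_i=x_i\frac{\partial}{\partial x_i},\qquad \theta'_j=-y_j\frac{\partial}{\partial y_j}-1,\qquad P_k=\sum_i\theta_i^k-\sum_j(\theta'_j)^k .\tag{4.2}
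$$
The commuting operators $\theta_i$ and $\theta_j'$ agree on $1/(x_i-y_j)$. Hence a reduced fraction of core $\omega$ is an eigenfunction of $P_k$ with eigenvalue $\sum_c\omega(c)c^k$. These eigenvalues, for $k\geq0$, determine $\omega$.

On the other hand, $\operatorname{sch}L$ is an infinite combination of supercharacters of Verma modules with the central character of $L$. The product of $J$ and the supercharacter of a Verma module is $\pm\prod_i x_i^{l_i}\prod_j y_j^{-l'_j-1}$. By the Harish-Chandra theorem [12], each sum $\sum_i l_i^k-\sum_j(l'_j)^k$ is the eigenvalue of a central element. So $J\operatorname{sch}L$ is an eigenfunction of $P_k$ with eigenvalue $\sum_c\omega_L(c)c^k$, which proves the claim.

Now use induction on $m$. For $m=0$ the theorem follows from (1.2) and Weyl's character formula. For $m\geq1$ we have
$$
B_1(J\operatorname{sch}L)=\sum_N[L:N]\,J(x'/y)\operatorname{sch}N .
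$$
By the claim, applied to $L$ and to each $N$, we may use Lemma 4.2. It shows that the functions $(\operatorname{sch}L)^a$ satisfy the recurrence (1.3). $\square$

**Corollary 4.3.** *The factorial supercharacters of the irreducible modules form a basis of $\Lambda_a$. If the $a_k$ are distinct, they are characterized by Theorem 3.1.*

To obtain a closed formula, let $L$ be irreducible with the parameters (1.1). Let $c_1<\dots<c_r$ be the common values of $l$ and $l'$, say $c_s=l_{i_s}=l'_{j_s}$. Call an integer vacant if it occurs in neither $l$ nor $l'$. For $s=r,\dots,1$ in turn, join $c_s$ by a cap to the least vacant integer greater than $c_s$ which is not yet the end of a cap.

Let $\Gamma$ be the forest on $\{1,\dots,r\}$ with an edge $s\to s'$ whenever the cap of $c_{s'}$ lies immediately under the cap of $c_s$. For a set $H$ of edges of $\Gamma$, let $e(H)$ be the number of $\sigma\in S_r$ with $\sigma(s)<\sigma(s')$ for all edges $s\to s'$ in $H$. Put $\kappa_H(s)=1+\min c_{s'}$, where $s'$ runs over the connected component of $s$ with respect to $H$.

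**Corollary 4.4.** *For every irreducible module $L$,*
$$
s_L(x/y\,|a)=\frac{(-1)^{|v|}}{r!\,\Delta(x)\Delta(y)}\sum_H(-1)^{|H|}e(H)\operatorname{Alt}f_H,
$$
*where*
$$
f_H=\prod_{s=1}^r\frac{\varphi_{\kappa_H(s)}(x_{i_s})}{\varphi_{\kappa_H(s)}(y_{j_s})}\cdot\frac{\prod_{i\ne i_1,\dots,i_r}\varphi_{l_i}(x_i)}{\prod_{j\ne j_1,\dots,j_r}\varphi_{l'_j+1}(y_j)}\prod_{(i,j)\ne(i_1,j_1),\dots,(i_r,j_r)}(x_i-y_j).
$$

**Proof.** For $a=0$ this is the Su–Zhang character formula [23] in the form given by Sergeev [21, Theorem 1.1], rewritten for supercharacters. Each $f_H/R$ is a fraction, so Theorem 4.1 applies. $\square$

**Remark.** For $r=0$ the formula is $R$ times a function of $x$ times a function of $y$. This extends the factorization [11, Corollary 5.2] to all typical modules. The Kac–Wakimoto formula [6] acquires a factorial version in the same way.

## 5. Invariant functions and radial parts

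From now on $\mathbf k$ is an arbitrary field. In characteristic $2$, odd elements of supercommutative algebras are required to have square zero. Write $\bar\imath=0$ for $i\leq m$ and $\bar\imath=1$ for $i>m$.

Let $\mathrm U_{\mathbb Z}$ be the subring of the complex enveloping algebra of $\mathfrak{gl}(m|n)$ generated by the $E_{ij}$. Put $\mathrm U=\mathrm U_{\mathbb Z}\otimes\mathbf k$ and $\mathcal Z=\mathrm U^G$; in characteristic zero $\mathcal Z$ is the center. The eigenvalue on a highest vector defines the Harish-Chandra homomorphism $\chi:\mathcal Z\to\mathbf k[l,l']$.

Let $X=(X_{ij})$ be the generic even supermatrix. Its entries generate the subalgebra $\mathbf k[\mathrm{Mat}]$ of $\mathbf k[G]$. Denote by $I^+\subset I$ the invariants of these two algebras under conjugation. For a module $M$ put $f_M=\operatorname{str}\rho_M(X)\in I$, so that $f_M|_T=\operatorname{sch}M$. We call $M$ *polynomial* if the entries of $\rho_M(X)$ lie in $\mathbf k[\mathrm{Mat}]$.

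**Lemma 5.1.** *Restriction to $T$ is injective on $I$. The $f_L$, for $L$ irreducible and taken up to parity, form a basis of $I$. Those with $L$ polynomial form a basis of $I^+$.*

**Proof.** For the first claim we may extend scalars and choose $t\in T$ with distinct entries. The conjugation map $G\times T\to G$ has surjective differential at $(1,t)$, so it induces an embedding of completed local rings. The algebra $\mathbf k[G]$ is the tensor product of a domain and an exterior algebra, and so embeds in its completed local ring at $t$. Hence an invariant which vanishes on $T$ is zero. In particular, $I$ is an even commutative domain.

An irreducible module has a one-dimensional highest weight space; see [5], and note that the usual argument with the big cell works over any field. So its only endomorphisms are scalars.

Let $C\subset\mathbf k[G]$ be a finite-dimensional graded subcoalgebra. The irreducible modules $L_1,\dots,L_s$ over the superalgebra $C^*$ are the irreducible $G$-modules with matrix entries in $C$. Choose primitive even idempotents $e_i\in C^*$ with $\dim e_iL_j=\delta_{ij}$. Then $f_{L_j}(e_i)=\pm\delta_{ij}$, which gives linear independence.

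Let $f\in I$. Choose $C$ containing $f$, with $C\subset\mathbf k[\mathrm{Mat}]$ if $f\in I^+$. After subtracting a combination of the $f_{L_j}$ we have $f(e_i)=0$ for all $i$. Invariance gives $f(bc)=\pm f(cb)$ for homogeneous $b,c\in C^*$. Every primitive even idempotent can be written as $bc$ with $cb=e_i$ for some $i$. So $f$ vanishes on all even idempotents. The coefficients of $f|_T$ are the values of $f$ on the weight idempotents, and therefore $f=0$. $\square$

Define an action of $\mathrm U$ on $\mathbf k[G]$ by
$$
E_{ij}*f=\sum_kX_{ik}\frac{\partial f}{\partial X_{jk}}+(-1)^{\bar\jmath}X_{ij}f,\tag{5.1}
$$
with left derivatives. Over $\mathbb C$ this is the usual action by vector fields, conjugated by $e^{\operatorname{str}X}$. Since it is defined over $\mathbb Z$, it is an action over any field.

Let $\widehat E$ be the matrix with entries $(-1)^{\bar\jmath}E_{ij}$. For an even supermatrix $A$ over an auxiliary supercommutative algebra put $E(A)=\operatorname{str}A\widehat E=\sum A_{ji}E_{ij}$. Then (5.1) reads
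$$
E(A)*f(X)=\frac{d}{d\epsilon}f(X+\epsilon AX)\Big|_{\epsilon=0}+\operatorname{str}(AX)\,f(X).\tag{5.2}
$$

**Lemma 5.2.** *The map $\mathbb A\mapsto\mathbb A*1$ is a bijection $\mathrm U\to\mathbf k[\mathrm{Mat}]$ which takes $\mathcal Z$ onto $I^+$, and the same holds over $\mathbb Z$. The space $I$ is a torsion-free $\mathcal Z$-module.*

**Proof.** The first term of (5.1) preserves the degree in $X$, and the second raises it by one. So the map is bijective by the Poincaré–Birkhoff–Witt theorem.

By (5.2), the substitution $X\mapsto gXg^{-1}$ transforms $E(A)$ into $E(g^{-1}Ag)$. This automorphism of $\mathrm U$ is the adjoint action of the supertranspose of $g$. Hence $\mathcal Z$ corresponds to $I^+$ and preserves $I$.

For nonzero $\mathbb A\in\mathcal Z$ and $f\in I$, the highest component of $\mathbb A*f$ is the product of the highest components of $\mathbb A*1$ and $f$. It is nonzero because $I$ is a domain. $\square$

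Let $\mathcal N=\mathbf k[x^{\pm1},y^{\pm1},R^{-1}]$. Using the operators (4.2), make $\mathcal N$ a module over $\mathbf k[l,l']$ by
$$
l_i\circ F=(\theta_i+x_i)F,\qquad l'_j\circ F=(\theta'_j+y_j)F .
$$
Let $\mathcal Z^0\subset\mathcal Z$ be the image of $\mathcal Z_{\mathbb Z}\otimes\mathbf k$.

**Lemma 5.3.** *For $\mathbb A\in\mathcal Z^0$ and $f\in I$,*
$$
J\cdot(\mathbb A*f)|_T=\chi(\mathbb A)\circ(J\cdot f|_T).\tag{5.3}
$$

**Proof.** Work first over $\mathbb Q$, and write $\mathbb Af$ for the action given by the first term of (5.1). We claim that
$$
J\cdot(\mathbb Af)|_T=\chi(\mathbb A)(\theta,\theta')\,(J\cdot f|_T).\tag{5.4}
$$

Let $K$ be a Kac module with the parameters $l,l'$. The element $\mathbb A$ acts on $\rho_K(X)$ as left multiplication by the image of $\mathbb A$ under the anti-automorphism $E(A)\mapsto A$. This anti-automorphism fixes the Cartan subalgebra and interchanges the positive and negative root spaces, so it preserves $\chi$. Thus $\mathbb Af_K=\chi(\mathbb A)(l,l')f_K$. We also have
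$$
J\operatorname{sch}K=\pm\operatorname{Alt}\prod_i x_i^{l_i}\prod_j y_j^{-l'_j-1},
$$
and $\chi(\mathbb A)$ is symmetric. So (5.4) holds for $f_K$.

The functions $\operatorname{sch}K$ form a $\mathbb Z$-basis of $R\cdot\mathbb Z[x^{\pm1},y^{\pm1}]^W$. One of them is $R$; denote the corresponding invariant by $\mathbf r$. For $f\in I[\mathbf r^{-1}]$, substitute $\mathbf r^kf$ in (5.4) and divide by $R^k$. Both sides become polynomials in $k$. They agree for large $k$, since $\mathbf r^kf$ is then a combination of the $f_K$ by Lemma 5.1. Putting $k=0$ gives (5.4) on $I[\mathbf r^{-1}]$.

The conjugate of a differential operator by $e^{\operatorname{str}X}$ is a finite sum of its iterated commutators with $\operatorname{str}X$. The latter is an invariant which restricts to $\sum x_i-\sum y_j$. So (5.4) implies (5.3) on $I[\mathbf r^{-1}]$.

Kac modules are defined over $\mathbb Z$. Hence, for $\mathbb A\in\mathcal Z_{\mathbb Z}$ and $f=f_K/\mathbf r$, relation (5.3) is an identity in $\mathbb Z[x^{\pm1},y^{\pm1},R^{-1}]$, and it remains true over $\mathbf k$. By Lemma 5.1, every $f\in I$ is a $\mathbf k$-linear combination of the $f_K/\mathbf r$. $\square$

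## 6. The elements $\mathbb S_M$ and a basis of the invariants

For a Laurent polynomial $f=\sum c_{\mu\nu}x^\mu y^{-\nu}$ let $f^*\in\mathbf k(l,l')$ be the right hand side of (0.4). It has the same highest component as $f$, and it is symmetric if $f$ is. For $f\in I$ we write $f^*=(f|_T)^*$. In the rest of the paper $a_k=k-1$.

**Lemma 6.1.** *The element $1$ is nonzero in $\mathbf k(l,l')\otimes_{\mathbf k[l,l']}\mathcal N$. In this space,*
$$
J=J(l/l')\circ1\qquad\text{and}\qquad Jf=f^*\circ J\tag{6.1}
$$
*for every Laurent polynomial $f$. If $\mathbf k=\mathbb C$ and $f\in\Lambda_0$, then $f^*=f^a(l/l')$.*

**Proof.** For a polynomial $Q(l,l')$, the polynomial $Q\circ1$ has the same highest component as $Q(x,y)$. This gives the first claim.

A direct calculation gives
$$
(l_i-k)\circ x_i^k=x_i^{k+1},\qquad (l'_j-k)\circ y_j^{-k-1}=y_j^{-k},\qquad (l_i-l'_j)\circ\frac1{x_i-y_j}=1 .
$$
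These relations persist after multiplication by functions of the other variables. So every reduced fraction satisfies
$$
F^{(0)}(x/y)=F^{(a)}(l/l')\circ1 .\tag{6.2}
$$
Since (2.3) is an identity over $\mathbb Z$, the first formula in (6.1) follows.

Multiplication by $x^\mu y^{-\nu}$ is an automorphism of $\mathcal N$ which is semilinear with respect to the shift $(l,l')\mapsto(l-\mu,l'-\nu)$. It therefore extends to the localization, where
$$
x^\mu y^{-\nu}J=J(l-\mu\,/\,l'-\nu)\circ x^\mu y^{-\nu}=J(l-\mu\,/\,l'-\nu)\,\frac{\prod_i l_i^{\downarrow\mu_i}}{\prod_j(l'_j)^{\downarrow\nu_j}}\circ1 .
$$
This proves the second formula. For $f\in\Lambda_0$, relation (6.2) also gives $Jf=(Jf^a)(l/l')\circ1$, whence $f^*=f^a$. $\square$

**Theorem 6.2.** *Let $\mathbf k$ be any field.*

(i) *The homomorphism $\chi$ is injective on $\mathcal Z$, and so extends to the field of fractions of $\mathcal Z$.*

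(ii) *For every finite-dimensional $G$-module $M$ there is a unique element $\mathbb S_M$ of this field such that $\chi(\mathbb S_M)$ is the function $s^*_M$ in (0.4). If $\mathbb S_M=\mathbb A/\mathbb B$ with $\mathbb A,\mathbb B\in\mathcal Z$, then*
$$
\mathbb B*f_M=\mathbb A*1 .\tag{6.3}
$$

(iii) *The $\mathbb S_L$, for $L$ irreducible and taken up to parity, are linearly independent. Those with $L$ polynomial form a basis of $\mathcal Z$.*

(iv) *For $\mathbf k=\mathbb C$ we have $s^*_M=s_M(l/l'\,|a)$.*

**Proof.** We first show that
$$
\chi(\mathcal Z^0)\supset R(l/l')\,\mathbf k[l,l']^W.\tag{6.4}
$$
Let $\mu,\nu$ be partitions of lengths at most $m$ and $n$. By the factorization theorem of [2], the polynomial $f=R\,s_\mu(x)s_\nu(y)$ is, up to sign, the supercharacter of a covariant module. By Lemma 5.2, $f=(\mathbb A*1)|_T$ for some $\mathbb A\in\mathcal Z_{\mathbb Z}$.

Lemmas 5.3 and 6.1 over $\mathbb C$ give $\chi(\mathbb A)=f^a$. Here $Jf$ is a product of two determinants of powers. So $f^a$ is $R(l/l')$ times an integral symmetric polynomial with highest component $s_\mu(l)s_\nu(l')$. These polynomials form a $\mathbb Z$-basis of $\mathbb Z[l,l']^W$, which proves (6.4).

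Now let $f\in I$. By (6.1) there is a nonzero polynomial $Q$ such that $Qf^*$ is a polynomial and
$$
Q\circ(J\cdot f|_T)=(Qf^*)\circ J\quad\text{in }\mathcal N .
$$
Replace $Q$ by its multiple $R(l/l')\prod_{w\in W}wQ$. Then (6.4) gives $Q=\chi(\mathbb B)$ and $Qf^*=\chi(\mathbb A)$ for some $\mathbb A,\mathbb B\in\mathcal Z^0$. By Lemmas 5.3 and 5.1,
$$
\mathbb B*f=\mathbb A*1 .\tag{6.5}
$$

Apply this to $f=\mathbb S*1$, where $\mathbb S$ is any element of $\mathcal Z$. Lemma 5.2 gives $\mathbb B\,\mathbb S=\mathbb A$, and hence
$$
\chi(\mathbb S)=(\mathbb S*1)^*.\tag{6.6}
$$
The map $f\mapsto f^*$ is injective on $I$, because it preserves highest components. This proves (i).

Taking $f=f_M$ in (6.5) gives (ii) for one choice of $\mathbb A$ and $\mathbb B$. It then holds for every choice, since $I$ is torsion-free. Part (iii) follows from (6.6) and Lemmas 5.1 and 5.2. Part (iv) follows from Lemma 6.1 and Theorem 4.1. $\square$

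Over $\mathbb C$ the irreducible polynomial modules are the $V_\lambda$. By Proposition 1.2, after a common shift of the variables and parameters, $s^*_{V_\lambda}$ is the shifted supersymmetric Schur polynomial of [11]. So $\mathbb S_{V_\lambda}=\mathbb S_\lambda$.

**Example.** Let $\mathbf k$ have characteristic $p$ and let $mn>0$. The matrix $(X_{ij}^p)_{i,j\leq m}$ defines an irreducible polynomial module $L$ with supercharacter $\sum_i x_i^p$. Formula (0.4) gives $s^*_L=\sum_i(l_i^p-l_i)$. This still depends on $z$ after the substitution $l_m=l'_n=z$. So the reductions of the $\mathbb S_\lambda$ modulo $p$ do not span $\mathcal Z$.

## 7. Super Capelli identities

Let $Z=(z_{ib})$ be a generic even supermatrix of size $(m|n)\times(m'|n')$. Let $\mathcal D$ be the Weyl superalgebra generated by the $z_{ib}$ and the left derivatives $\partial_{ib}$. As in [11], put
$$
\pi(E_{ij})=\sum_bz_{ib}\partial_{jb},
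$$
so that $\pi(\widehat E)=ZD'$, where $D'$ has the entries $D'_{bi}=(-1)^{\bar\imath}\partial_{ib}$.

Writing the derivatives to the right of the variables identifies $\mathcal D$ with the supercommutative algebra $\mathbf k[z,\xi]$ of symbols. Left multiplication by $z_{ib}$ and by $\partial_{ib}$ becomes the action of $z_{ib}$ and of $\xi_{ib}+\partial/\partial z_{ib}$. Let $\Xi'$ be the symbol of $D'$, and define the *Capelli operator* of $M$ by its symbol
$$
\Delta_M=f_M(Z\Xi').
$$

If $M$ is polynomial, then $\Delta_M\in\mathcal D$. For $M=V_\lambda$ it is the operator $\Delta_\lambda$ of [11].

If $M$ is not polynomial, we need $Z\Xi'$ to be generically invertible, which means $m'\geq m$ and $n'\geq n$. In this case we invert the determinants of the two diagonal blocks of $Z\Xi'$ in $\mathbf k[z,\xi]$. The same formulae make the localization a left $\mathcal D$-module $\widehat{\mathcal D}\supset\mathcal D$, and $\Delta_M\in\widehat{\mathcal D}$.

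The algebra $\mathcal D$ is a matrix algebra over the Weyl algebra of the even variables. So it has a ring of fractions $\mathcal Q$, which is a matrix algebra over the Weyl skew field. If $Z$ is square, then $f(Z)$ and $f(D')$ are defined in $\mathcal Q$ for all $f\in\mathbf k[G]$.

**Theorem 7.1.** *Let $M$ be a finite-dimensional $G$-module over any field.*

(i) *If $M$ is polynomial, then $\pi(\mathbb S_M)=\Delta_M$ for all $m',n'$.*

(ii) *If $m'\geq m$, $n'\geq n$ and $\mathbb S_M=\mathbb A/\mathbb B$, then $\pi(\mathbb B)\,\Delta_M=\pi(\mathbb A)$.*

(iii) *If $(m',n')=(m,n)$, then $\pi(\mathbb B)$ is invertible in $\mathcal Q$ and*
$$
\pi(\mathbb S_M)=\operatorname{str}\rho_M(Z)\rho_M(D').
$$
*In this case the $\Delta_L$, for $L$ irreducible and taken up to parity, form a basis of the $G\times G$-invariants in $\widehat{\mathcal D}$.*

**Proof.** The entries of $X=Z\Xi'$ are $X_{ij}=(-1)^{\bar\jmath}\sum_bz_{ib}\xi_{jb}$. By the chain rule and (5.1),
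$$
\pi(E_{ij})\cdot f(Z\Xi')=(E_{ij}*f)(Z\Xi').\tag{7.1}
$$
So (ii) follows from (6.3). If $M$ is polynomial, we may take $\mathbb B=1$, which gives (i).

In the square case $\widehat{\mathcal D}=\mathbf k[G]\otimes\mathbf k[G]$. The map $f(Z)g(\Xi')\mapsto f(Z)g(D')$ from $\widehat{\mathcal D}$ to $\mathcal Q$ is $\mathcal D$-linear. It is injective, as one sees by clearing denominators on the left and on the right. It takes $\rho_M(Z\Xi')=\rho_M(Z)\rho_M(\Xi')$ to $\rho_M(Z)\rho_M(D')$.

The highest component of the symbol of $\pi(\mathbb B)$ is $h(Z\Xi')$ for a nonzero $h\in I^+$. By Lemma 5.1 it stays nonzero when the odd variables are set to zero. Hence $\pi(\mathbb B)$ is not a zero divisor, and so it is invertible in $\mathcal Q$. The identity in (iii) now follows from (ii).

The group $G\times G$ acts by $(Z,\Xi')\mapsto(g_1Zg_2^{-1},\,g_2\Xi'g_1^{-1})$. Its invariants are the functions $f(Z\Xi')$ with $f\in I$, so the last claim follows from Lemma 5.1. $\square$

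We next give a matrix identity for the mixed tensor space $N=V^{\otimes k}\otimes(V^*)^{\otimes r}$. Let $P\in\mathfrak{gl}(m|n)^{\otimes2}$ be the permutation operator on $V\otimes V$, and let $t_{hi}$ be its action on the $h$th and $i$th factors of $N$. Then $C_i=\sum_{h<i}t_{hi}$ are the Jucys–Murphy elements of the walled Brauer algebra.

Regard $\widehat E$ as an element of $\mathfrak{gl}(m|n)\otimes\mathrm U$, as in [11, Section 7]. Let $\Omega_i\in\operatorname{End}N\otimes\mathrm U$ be its action on the $i$th factor. Put
$$
Y_i=\Omega_i-C_i\quad(i\leq k),\qquad Y_i=m-n+C_i-\Omega_i\quad(i>k).
$$

**Theorem 7.2.** *If $Z$ is square, the matrices $\pi(Y_i)$ are invertible over $\mathcal Q$, and*
$$
\rho_N(Z)\rho_N(D')=\pi(Y_{k+r})^{-1}\cdots\pi(Y_{k+1})^{-1}\,\pi(Y_k)\cdots\pi(Y_1).\tag{7.2}
$$

**Proof.** Let $\rho_i(X)$ be the action of $X\in G$ on the first $i$ factors of $N$. Let $X_i$ be the action of $X$, regarded as an element of the Lie superalgebra, on the $i$th factor.

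The tensor $P$ is dual to the supertrace form, and the product of its two components acts by $m-n$ in $V^*$. So (5.2) gives
$$
\begin{aligned}
\Omega_i*\rho_{i-1}(X)&=(C_i+X_i)\,\rho_{i-1}(X)&&\text{for } i\leq k,\\
\Omega_i*\rho_i(X)&=(C_i+m-n+X_i)\,\rho_i(X)&&\text{for } i>k.
\end{aligned}
$$
In the first case $X_i$ is $\rho_V(X)$, and in the second it is $-\rho_{V^*}(X)^{-1}$. Hence
$$
Y_i*\rho_{i-1}(X)=\rho_i(X)\quad(i\leq k),\qquad Y_i*\rho_i(X)=\rho_{i-1}(X)\quad(i>k).
$$
By (7.1), the same relations hold in $\operatorname{End}N\otimes\mathcal Q$ between the $\pi(Y_i)$ and the invertible matrices $\rho_i(Z)\rho_i(D')$. Both claims follow. $\square$

The entries of $X$ and $X^{-1}$ generate $\mathbf k[G]$, so every irreducible $L$ is, up to parity, a subquotient of some $N$. In a basis adapted to this subquotient the matrix (7.2) is block triangular, and $\pi(\mathbb S_L)$ is the supertrace of the block of $L$. This plays the role of the trace formula [11, (7.9)]. For $r=0$, identity (7.2) is the known universal form of [11, Theorem 8.2]; see [8] and the references there.

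## 8. The action on functions on $G$

Let $\mathbf k=\mathbb C$ and let $Z$ be square. The denominator of $\mathbb S_M$ may vanish on all atypical irreducible modules, so Theorem 7.1 does not directly give the eigenvalues there. We now show that (0.4) remains valid on them.

The conjugation of $\pi(\mathrm U)$ by $(\operatorname{Ber}Z)^t$ corresponds to the automorphism $E_{ij}\mapsto E_{ij}+(-1)^{\bar\imath}\delta_{ij}t$. Denote it by $\mathbb A\mapsto\mathbb A(t)$. On Harish-Chandra images it adds $t$ to all the $l_i$ and $l'_j$.

Since $s^*_M\in\Lambda_a$, the coefficients of the expansion of $s^*_M(l+t\,/\,l'+t)$ at $t=\infty$ are supersymmetric polynomials. By the Harish-Chandra theorem, this expansion is the image of a unique series $\mathbb S_M(t)\in\mathcal Z((t^{-1}))$. If $\mathbb S_M=\mathbb A/\mathbb B$, then $\mathbb A(t)=\mathbb B(t)\,\mathbb S_M(t)$.

**Theorem 8.1.** *For $t\notin\mathbb Z$ the operator $\Delta_M=\operatorname{str}\rho_M(Z)\rho_M(D')$ acts in the space $\mathbb C[G](\operatorname{Ber}Z)^t$. For $f\in\mathbb C[G]$ the function*
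$$
(\operatorname{Ber}Z)^{-t}\,\Delta_M\bigl((\operatorname{Ber}Z)^tf\bigr)
$$
*is rational in $t$, and its expansion at infinity is $\pi(\mathbb S_M(t))f$. Consequently, $\Delta_M$ preserves every $\pi(\mathrm U)$-submodule. It acts on an irreducible subquotient with the parameters $l,l'$ as the scalar $s^*_M(l/l')$.*

**Proof.** Let $Z_0,Z_1$ be the diagonal blocks of $Z$. Consider the $\mathcal D$-module
$$
\mathbb C[G](\det Z_0)^{\epsilon}(\operatorname{Ber}Z)^t=\mathbb C[G](\det Z_0)^{t+\epsilon}(\det Z_1)^{-t}.
$$
By the classical Capelli identity, the operator $\det Z_0\det(\partial_{ij})_{i,j\leq m}$ is diagonalizable in it, with eigenvalues which are products of factors $t+\epsilon+k$, $k\in\mathbb Z$. The same holds for $Z_1$, with factors $k-t$. So the determinants of both diagonal blocks of $D'$ act bijectively if $t,t+\epsilon\notin\mathbb Z$, and then $\Delta_M$ acts.

Identify the module with $\mathbb C[G]$ by means of the left hand side, and let $\Delta_M(\epsilon,t)$ be the resulting operator. For a fixed $f$, the function $\Delta_M(\epsilon,t)f$ is rational, and its denominator is a product of factors $t+k$ and $t+\epsilon+k$. So the coefficients of its expansion at $t=\infty$ are polynomials in $\epsilon$.

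Let $\pi_\epsilon$ be the action of $\mathrm U$ on $\mathbb C[G](\det Z_0)^\epsilon$. Theorem 7.1(ii) gives
$$
\pi_\epsilon(\mathbb B(t))\bigl(\Delta_M(\epsilon,t)f-\pi_\epsilon(\mathbb S_M(t))f\bigr)=0 .\tag{8.1}
$$
Since $s_M^*\in\mathcal L_a$, by (6.4) we may choose $\mathbb B$ with
$$
\chi(\mathbb B)=R(l/l')\prod_i\varphi_{-k}(l_i)^{-1}\prod_j\varphi_k(l'_j)
$$
for a large $k$. The leading coefficient of $\mathbb B(t)$ then has Harish-Chandra image $R(l/l')$.

The representation $\pi_\epsilon$ is locally finite, because it is so for the even subalgebra. If $\epsilon\notin\mathbb Z$, all its composition factors satisfy $l_i-l'_j\notin\mathbb Z$, so this leading coefficient acts injectively. Hence the bracket in (8.1) vanishes for $\epsilon\notin\mathbb Z$. Its coefficients are polynomials in $\epsilon$, so it also vanishes for $\epsilon=0$.

The last two claims follow, because a rational function whose expansion has all its coefficients in a subspace takes its values in that subspace. $\square$

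**Example.** For $M=\operatorname{Ber}$ the sum (0.4) has a single term, and we obtain
$$
\operatorname{Ber}Z\,\operatorname{Ber}D'=\pi(\mathbb S_{\operatorname{Ber}}),\qquad \chi(\mathbb S_{\operatorname{Ber}})=\frac{l_1\cdots l_m}{l'_1\cdots l'_n}.
$$
Comparing Harish-Chandra images shows that $\mathbb S_{\operatorname{Ber}}(t)$ is the quantum Berezinian of [14], up to a shift of $t$ and a scalar factor. Theorem 8.1 with $f=1$ gives
$$
\operatorname{Ber}D'\cdot(\operatorname{Ber}Z)^t=\frac{\prod_{i=1}^m(t+m-n-i)}{\prod_{j=1}^n(t-j)}\,(\operatorname{Ber}Z)^{t-1}.
$$
For $n=0$ these are the identities of Capelli and Cayley.
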